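# A short proof of the weighted $t^{-3/2}$ estimate for the one-dimensional Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Goldberg's weighted dispersive estimate for non-resonant Schrödinger operators on the line. It consists of one Volterra iteration and one identity for the Green function. It needs only one moment of the potential, where Goldberg needed three and the best previous proofs need two. One moment is optimal. We also obtain the companion estimate in the resonant case.

## 1. Introduction

Let $H=-d^2/dx^2+V$ on $L^2(\mathbb R)$, with $V$ real. Put $\langle x\rangle=1+|x|$, and write $V\in L^1_\sigma$ if $\langle x\rangle^\sigma V\in L^1$. Zero is a *resonance* if $Hf=0$ has a nonzero bounded solution.

**Theorem 1.** *If $V\in L^1_1$ and zero is not a resonance, then for all $t\neq0$*
$$\|\langle x\rangle^{-1}e^{itH}P_{ac}\psi\|_\infty\le C|t|^{-3/2}\|\langle x\rangle\psi\|_1. \tag{1}$$

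**Previous results.** Schlag [S] proved (1) for $V\in L^1_4$. The main theorem of Goldberg [G] is (1) for $V\in L^1_3$. Mizutani [M] reached $L^1_2$, which is the weakest hypothesis I know of in the literature.

The simplest earlier proof I know is that of Egorova, Kopylova, Marchenko and Teschl [EKMT], also for $L^1_2$. It avoids Goldberg's splitting into high and low energies. It still uses:

- pointwise bounds on the transformation kernels and their derivatives;
- Wiener's lemma;
- the scattering relations for the transmission and reflection coefficients $T$ and $R_\pm$;
- separate Wiener-algebra estimates for $Tm_\pm$, $Tm_\pm/k$, $(R_\pm+1)/k$ and $\partial_k(Tm_\pm)$, where $m_\pm$ are the normalized Jost solutions, with cases according to the sign of $x$.

**What is new.** The proof of Theorem 1, which is all in Section 2, uses none of these four ingredients and no energy cutoff. They are replaced by identity (10), which expresses the $k$-derivative of the Green function through the Green function and its spatial derivative. The Jost solutions are never differentiated in $k$, and there is no cancellation at $k=0$ to find. For the same reason the hypothesis drops to $L^1_1$.

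The remaining sections are supplements. Section 3 proves the resonant theorem of [G], and Section 4 shows that $L^1_1$ cannot be replaced by any $L^1_\sigma$ with $\sigma<1$.

**Credits.** Estimating the resolvent in a Fourier algebra goes back to [GS], and treating all energies at once follows [EKMT]. Lemma 2 is the classical iteration of [DT], run in the algebra norm; compare [DF]. The operator defining $N$ below is that of Sommerfeld's radiation condition. Two results suggested that one moment might suffice: the scaling-critical estimate in three dimensions [BG], and the differentiability at $k=0$ of the logarithmic derivative of a Jost solution [AK].

We use only the following textbook facts about $H$, valid for $V\in L^1$ (see [T]). At a non-real energy, the resolvent kernel is the product of the two decaying solutions divided by their Wronskian. Also $P_{ac}=\mathbf 1_{(0,\infty)}(H)$, and the spectral density is given by Stone's formula $\frac1{2\pi i}\big[(H-\lambda-i0)^{-1}-(H-\lambda+i0)^{-1}\big]$.

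## 2. Proof of Theorem 1

Primes denote spatial derivatives and dots denote $k$-derivatives. We usually suppress the argument $k$.

Let $\mathcal A$ be the Banach algebra of functions $F(k)=\int e^{iks}\,d\mu(s)$, with $\mu$ a finite complex measure and $\|F\|=|\mu|(\mathbb R)$. Then $\sup|F|\le\|F\|$ and $\|e^{iks}\|=1$. Minkowski's inequality $\|\int F_z\,dz\|\le\int\|F_z\|\,dz$ holds for integrals taken pointwise in $k$. By Plancherel and Cauchy–Schwarz,
$$F,\dot F\in L^2\quad\Longrightarrow\quad F\in\mathcal A. \tag{2}$$

For $\operatorname{Re}\tau>0$ we have $|\int e^{-\tau k^2+iks}dk|=|\sqrt{\pi/\tau}\,e^{-s^2/4\tau}|\le\sqrt{\pi/|\tau|}$. So if $\dot F\in\mathcal A$, integration by parts gives
$$\Big|\int_{\mathbb R} e^{-\tau k^2}kF\,dk\Big|=\Big|\frac1{2\tau}\int_{\mathbb R} e^{-\tau k^2}\dot F\,dk\Big|\le|\tau|^{-3/2}\|\dot F\|. \tag{3}$$
We will apply (3) to the Green function.

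### Step 1. Jost solutions

Let $p_\pm(x)=1+\max(\mp x,0)$. Then $p_+$ is nonincreasing, $p_-$ is nondecreasing, and $p_+(x)p_-(x)=\langle x\rangle$. For $x\le y$ we have
$$y-x\le p_+(x)p_-(y),\qquad p_-(x)p_+(y)\le\min(\langle x\rangle,\langle y\rangle). \tag{4}$$

The Jost solutions of $-f''+Vf=k^2f$ are $f_\pm=e^{\pm ikx}m_\pm$, where $m_\pm\to1$ and $m_\pm'\to0$ as $x\to\pm\infty$. The function $m_+$ is defined by
$$m_+(x)=1+\int_x^\infty D_{s-x}V(s)m_+(s)\,ds,\qquad D_a(k)=\int_0^ae^{2ikr}\,dr, \tag{5}$$
and $m_-$ by the mirror-image equation.

**Lemma 2.** *We have $\|m_\pm(x)-1\|\to0$ as $x\to\pm\infty$, and for all $x\in\mathbb R$*
$$\|m_\pm(x)\|+\Big|\int_x^{\pm\infty}\|m_\pm'(z)\|\,dz\Big|\le Cp_\pm(x).$$
*The same holds with $\sup_{\operatorname{Im}k\ge0}|\cdot|$ in place of $\|\cdot\|$, and $m_\pm,m_\pm'$ are continuous on $\operatorname{Im}k\ge0$.*

*Proof.* By symmetry we treat only $m_+$. In either norm $\|D_a\|\le a$, and (4) gives
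$$(s-x)\,p_+(s)\le p_+(x)\langle s\rangle\qquad(s\ge x).$$
Put $q(x)=\int_x^\infty\langle s\rangle|V(s)|\,ds$ and solve (5) by iteration. By induction, the $n$th term of the series has norm at most $p_+(x)q(x)^n/n!$. Hence $\|m_+(x)-1\|\le p_+(x)(e^{q(x)}-1)$. Differentiating (5) gives
$$m_+'(z)=-\int_z^\infty e^{2ik(s-z)}V(s)m_+(s)\,ds, \tag{6}$$
and therefore
$$\int_x^\infty\|m_+'(z)\|\,dz\le C\int_x^\infty(s-x)|V(s)|p_+(s)\,ds\le Cp_+(x).$$
Continuity in $k$ follows from dominated convergence. ∎

### Step 2. The Green function

The Wronskian
$$W=f_+f_-'-f_+'f_-=-2ik\,m_+m_-+m_+m_-'-m_+'m_- \tag{7}$$
is independent of $x$ and continuous in $k$. It has no real zeros. Indeed, suppose $f_-=cf_+$. If $k=0$, this is a bounded solution, which is excluded. If $k\ne0$, the constants of motion $\operatorname{Im}(\overline{f_\pm}f_\pm')=\pm k$ give $-k=|c|^2k$, which is impossible.

Since $|D_a(k)|\le1/|k|$, equations (5)–(7) at $x=0$ give $W=-2ik+O(1)$. Hence $|W(k)|\ge c\langle k\rangle$ on $\mathbb R$ for some $c>0$.

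Define
$$G(x,z)=\frac{f_-(\min(x,z))\,f_+(\max(x,z))}{W},\qquad N(x,z)=\big(\operatorname{sgn}(z-x)\,\partial_z-ik\big)G(x,z).$$
For $\operatorname{Im}k>0$ and $\operatorname{Re}k\neq0$, the function $G$ is the kernel of $(H-k^2)^{-1}$. For $\pm(z-x)>0$ we have
$$WG(x,z)=e^{ik|z-x|}m_\mp(x)m_\pm(z),\qquad WN(x,z)=\pm e^{ik|z-x|}m_\mp(x)m_\pm'(z). \tag{8}$$
So Lemma 2 and (4) give, in either norm,
$$\|WG(x,z)\|\le C\min(\langle x\rangle,\langle z\rangle),\qquad\int_{\mathbb R}\|WN(x,z)\|\,dz\le C\langle x\rangle. \tag{9}$$

### Step 3. The identity

**Lemma 3.** *For $x\le y$, the function $G(x,y)$ is $C^1$ in $k\in\mathbb R$, and*
$$-i\,\dot G(x,y)=(y-x)\,G(x,y)+2\,G(x,x)\,G(x,y)+2\int_{\mathbb R}N(x,z)\,G(z,y)\,dz. \tag{10}$$

*Proof.* First let $\operatorname{Im}k>0$ and $\operatorname{Re}k\ne0$. Then $u=G(x,\cdot)$ and $v=G(\cdot,y)$ decay exponentially. With $\eta(z)=\operatorname{sgn}(z-x)$,
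$$2N(x,\cdot)\,v=\eta\,(uv)'+\eta\,(u'v-uv')-2ik\,uv .$$
Integrate the three terms over $z\in\mathbb R$.

- The first gives $-2u(x)v(x)=-2G(x,x)G(x,y)$.
- The second vanishes outside $[x,y]$, where $u$ and $v$ are multiples of the same Jost solution. On $(x,y)$ it equals $f_-(x)f_+(y)W^{-2}(f_+'f_--f_+f_-')=-G(x,y)$. So it gives $-(y-x)G(x,y)$.
- The third gives $-i\dot G(x,y)$, because $\partial_k(H-k^2)^{-1}=2k(H-k^2)^{-2}$.

This proves (10) for such $k$. By (9) and dominated convergence, $G$ and the right side of (10) are continuous up to the real axis. Integrate (10) over a segment $[k_1,k_2]+i\varepsilon$ and let $\varepsilon\downarrow0$ to obtain the lemma. ∎

### Step 4. Conclusion

We first show that $1/W\in\mathcal A$. By (9), (10) and $|W|\ge c\langle k\rangle$, both $G(x,y)$ and $\dot G(x,y)$ are $O(\langle k\rangle^{-1})$ for fixed $x\le y$. So $G(x,y)\in\mathcal A$ by (2). Choose $a>0$ with $\|m_\pm(\pm a)-1\|<1$. Then $m_\pm(\pm a)$ are invertible in $\mathcal A$ by the geometric series, and
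$$1/W=e^{-2ika}\,G(-a,a)\,m_-(-a)^{-1}m_+(a)^{-1}\in\mathcal A .$$

We may therefore delete the factors $W$ from the $\mathcal A$-norm bounds (9). Since $y-x\le2\max(\langle x\rangle,\langle y\rangle)$, each of the three terms on the right of (10) has norm at most $C\langle x\rangle\langle y\rangle$. As $G$ is symmetric,
$$\|\dot G(x,y)\|\le C\langle x\rangle\langle y\rangle\qquad\text{for all }x,y.$$

By Stone's formula with $\lambda=k^2$, the operator $e^{-\tau H}P_{ac}$, $\operatorname{Re}\tau>0$, has kernel
$$K_\tau(x,y)=\frac1{\pi i}\int_{\mathbb R}e^{-\tau k^2}\,k\,G(x,y)\,dk. \tag{11}$$
Now (3) gives $|K_\tau(x,y)|\le C|\tau|^{-3/2}\langle x\rangle\langle y\rangle$. Take $\tau=\varepsilon-it$ and let $\varepsilon\downarrow0$, so that $e^{-\tau H}P_{ac}\to e^{itH}P_{ac}$ strongly. This proves (1) for $\psi\in L^1_1\cap L^2$, and hence by density for all $\psi\in L^1_1$. ∎

## 3. The resonant case

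Goldberg [G] proved the next theorem for $V\in L^1_4$, and Egorova, Holzleitner and Teschl [EHT] proved it for $V\in L^1_3$. Like [EKMT, EHT], we use the Wronskians of $f_\pm$ with the resonance function. The elementary formula (13) replaces their use of the Marchenko equation.

Let $u$ be a nonzero bounded solution of $Hu=0$. Solutions independent of $f_\pm(\cdot,0)$ grow linearly at $\pm\infty$. Hence $u=c_\pm m_\pm(\cdot,0)$, where $c_\pm=u(\pm\infty)\neq0$. After multiplying by a constant, $u$ is real and $c_+^2+c_-^2=2$. Put $P_0\psi=u\int u\psi$.

**Theorem 4.** *If $V\in L^1_3$ and zero is a resonance, then for all $t\ne0$*
$$\big\|\langle x\rangle^{-2}\big(e^{itH}P_{ac}-(-4\pi it)^{-1/2}P_0\big)\psi\big\|_\infty\le C|t|^{-3/2}\|\langle x\rangle^2\psi\|_1 .$$

*Proof.* Let $\mathcal B\subset\mathcal A$ be the algebra with norm $\|F\|_{\mathcal B}=\|F\|+2\|\dot F\|+\|\ddot F\|$, so that $\|e^{iks}\|_{\mathcal B}=\langle s\rangle^2$. We write $-2ikG=WG/b$, where $b=W/(-2ik)$.

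*The numerator.* With $s_0=x$, the $n$th term of the series for $m_+(x)$ is
$$\int_{x<s_1<\dots<s_n}\ \prod_{l=1}^nD_{s_l-s_{l-1}}V(s_l)\,ds_1\cdots ds_n .$$
The product of the $D$'s is the transform of a measure on $[0,2(s_n-x)]$. By (4), its mass is at most $p_+(x)\prod_{l\ge1}\langle s_l\rangle$. Each $k$-derivative costs at most a factor $2(s_n-x)\le2p_+(x)\langle s_n\rangle$. Summing over $n$, and arguing symmetrically for $m_-$, we get
$$\|\partial_k^jm_\pm(x)\|\le Cp_\pm(x)^{j+1},\qquad j=0,1,2.$$
By (8), (4) and the Leibniz rule,
$$\|WG(x,y)\|_{\mathcal B}\le C\min(\langle x\rangle,\langle y\rangle)\max(\langle x\rangle,\langle y\rangle)^2\le C\langle x\rangle^2\langle y\rangle^2. \tag{12}$$

*The denominator.* We claim that
$$um_\pm'-u'm_\pm=\pm ik\,g_\pm,\qquad\text{where }\ g_\pm(x)=\int_x^{\pm\infty}e^{ik|z-x|}(um_\pm)'(z)\,dz. \tag{13}$$
Consider the upper sign; the lower one is symmetric. Formula (6) applies to $m_+'$ and, at $k=0$, to $u'$. It shows that the integrand in (13) has $\mathcal B$-norm at most $C_x\int_z^\infty\langle s\rangle^2|V(s)|\,ds$. This is integrable over $z\ge x$, so $g_+(x)\in\mathcal B$.

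Now multiply both sides of (13) by $e^{ikx}$. Since $m_+''+2ikm_+'=Vm_+$ and $u''=Vu$, both sides then have derivative $-ike^{ikx}(um_+)'$. Both vanish at $+\infty$, which proves the claim.

Inserting (13) into (7) gives
$$2u\,b=2u\,m_+m_-+m_+g_-+m_-g_+ .$$
Evaluating at a point where $u\ne0$ shows that $b\in\mathcal B$. At $k=0$ we have $m_\pm=u/c_\pm$ and $g_\pm=c_\pm-um_\pm$, so
$$b(0)=\frac12\Big(\frac{c_-}{c_+}+\frac{c_+}{c_-}\Big)=\frac1{c_+c_-}.$$
As in Step 2, $b(k)\neq0$ for real $k\ne0$, and $b-1=O(\langle k\rangle^{-1})$. Thus (2) applies to $(1-b)^2/b$, and
$$1/b=2-b+(1-b)^2/b\in\mathcal A.$$
The quotient rule then gives $1/b\in\mathcal B$.

*Conclusion.* Let $F=-2ikG(x,y)=WG(x,y)/b$. Then $F(0)=u(x)u(y)$, and $\|\ddot F\|\le C\langle x\rangle^2\langle y\rangle^2$ by (12). Write $F=F(0)+kE$, where $E(k)=\int_0^1\dot F(\theta k)\,d\theta$. Dilations preserve the norm of $\mathcal A$, so $\|\dot E\|\le\|\ddot F\|$. By (11) and (3),
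$$K_\tau(x,y)=\frac1{2\pi}\int_{\mathbb R} e^{-\tau k^2}F\,dk=(4\pi\tau)^{-1/2}u(x)u(y)+O\big(|\tau|^{-3/2}\langle x\rangle^2\langle y\rangle^2\big).$$
Let $\tau\to-it$ as before. ∎

## 4. One moment is optimal

**Proposition 5.** *There is a potential, belonging to $L^1_\sigma$ for every $\sigma<1$, for which zero is not a resonance and (1) fails.*

*Proof.* Let $u=(1+x^2)^{1/8}$ and $V=u''/u=O(\langle x\rangle^{-2})$. The solutions of $Hf=0$ are $u\,(\alpha+\beta\int_0^xu^{-2})$. Every nonzero one tends to infinity in modulus, so zero is neither a resonance nor an eigenvalue. For $\chi\in C_c^\infty$,
$$\big(H(u\chi),u\chi\big)=\int u^2|\chi'|^2 .$$
Hence $H\ge0$ and $P_{ac}=I$.

Suppose (1) holds, and fix a nonzero $\psi\in C_c$ with $\psi\ge0$. Then $(e^{itH}\psi,\psi)=O(\langle t\rangle^{-3/2})$. So the spectral measure of $\psi$ has a Hölder continuous density $\rho$, which vanishes on $(-\infty,0]$. Therefore $\|H^{-1/2}\psi\|_2^2=\int_0^\infty\rho(\lambda)\lambda^{-1}d\lambda$ is finite.

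Take $\chi_R(x)=\chi(x/R)$ with $\chi(0)=1$. By Cauchy–Schwarz,
$$|(\psi,u\chi_R)|^2\le\|H^{-1/2}\psi\|_2^2\int u^2|\chi_R'|^2=O(R^{-1/2}).$$
As $R\to\infty$ the left side tends to $(\int\psi u)^2>0$, a contradiction. ∎

## References

[AK] T. Aktosun, M. Klaus, *Small-energy asymptotics for the Schrödinger equation on the line*, Inverse Problems 17 (2001), 619–632.

[BG] M. Beceanu, M. Goldberg, *Schrödinger dispersive estimates for a scaling-critical class of potentials*, Comm. Math. Phys. 314 (2012), 471–481; arXiv:1009.5285.

[DF] P. D'Ancona, L. Fanelli, *$L^p$-boundedness of the wave operator for the one dimensional Schrödinger operator*, Comm. Math. Phys. 268 (2006), 415–438.

[DT] P. Deift, E. Trubowitz, *Inverse scattering on the line*, Comm. Pure Appl. Math. 32 (1979), 121–251.

[EHT] I. Egorova, M. Holzleitner, G. Teschl, *Zero energy scattering for one-dimensional Schrödinger operators and applications to dispersive estimates*, Proc. Amer. Math. Soc. Ser. B 2 (2015), 51–59; arXiv:1504.05744.

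[EKMT] I. Egorova, E. Kopylova, V. Marchenko, G. Teschl, *Dispersion estimates for one-dimensional Schrödinger and Klein–Gordon equations revisited*, Russian Math. Surveys 71 (2016); arXiv:1411.0021.

[G] M. Goldberg, *Transport in the one-dimensional Schrödinger equation*, Proc. Amer. Math. Soc. 135 (2007), 3171–3179; arXiv:math/0606172.

[GS] M. Goldberg, W. Schlag, *Dispersive estimates for Schrödinger operators in dimensions one and three*, Comm. Math. Phys. 251 (2004), 157–178.

[M] H. Mizutani, *Dispersive estimates and asymptotic expansions for Schrödinger equations in dimension one*, J. Math. Soc. Japan 63 (2011), 239–261.

[S] W. Schlag, *Dispersive estimates for Schrödinger operators: a survey*, arXiv:math/0501037.

[T] G. Teschl, *Mathematical Methods in Quantum Mechanics*, 2nd ed., Amer. Math. Soc., 2014.
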